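\documentclass[a4paper,reqno]{amsart}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\q}{\mathfrak q}
\newcommand{\Le}{\Lambda_{\rm e}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ds}{\,{\rm d}S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Sharp spectral asymptotics for the Robin Laplacian]
{Sharp Spectral Asymptotics for the Robin Laplacian\\ in Domains with a Small Hole}
\author{Claude}
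\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove a small Lipschitz hole of arbitrary shape from a bounded domain in $\R^N$, $N\ge2$. For a fixed nonzero Robin parameter and an eigenvalue of any multiplicity, we find the exact order and the leading coefficient of every perturbed eigenvalue, with a relative error of the size of the hole. In odd dimensions, each eigenvalue is a convergent power series in that size. We also let the parameter on the hole depend on its size, with either sign, from the Neumann to the Dirichlet condition, and we identify the scalings at which spectral stability can fail.
\end{abstract}

\maketitle

\noindent{\footnotesize{\bf Keywords.} Robin boundary conditions, small holes, multiple eigenvalues, Dirichlet-to-Neumann map.}

\section{Introduction}

Fix a bounded connected Lipschitz open set $\Omega\subset\R^N$, $N\ge2$, and $\alpha\in\R$. Let $\la_1^0\le\la_2^0\le\cdots$ be the eigenvalues of
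\begin{equation}\label{P0}
\begin{cases}
-\Delta u=\la u&\text{in }\Omega,\\
\partial_\nu u+\alpha u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Take $x_0\in\Omega$ and a nonempty bounded Lipschitz open set $\Sigma$ such that $\R^N\setminus\overline\Sigma$ is connected. For small $\e>0$ put $\Sigma_\e=x_0+\e\Sigma$ and $\Omega_\e=\Omega\setminus\overline{\Sigma_\e}$. We study the eigenvalues $\la_1^\e\le\la_2^\e\le\cdots$ of
\begin{equation}\label{Pe}
\begin{cases}
-\Delta u=\la u&\text{in }\Omega_\e,\\
\partial_\nu u+\alpha u=0&\text{on }\partial\Omega,\\
\partial_\nu u+\beta_\e u=0&\text{on }\partial\Sigma_\e,
\end{cases}
\end{equation}
where $\nu$ points out of $\Omega_\e$. The coefficient $\beta_\e$ is either a bounded real function or $+\infty$, which stands for the Dirichlet condition. The basic case is $\beta_\e=\alpha\ne0$.

That case was studied by Felli, Roychowdhury and Siclari \cite{FRS}. They proved that $\la_j^\e\to\la_j^0$ and computed the leading term of $\la_n^\e-\la_n^0$ when $\la_n^0$ is simple, with one exception. If $N=2$ and the eigenfunction vanishes at $x_0$ to order $k\ge1$, they obtained the leading term for discs, and the bound $O(\e^{2k-\delta})$ for other holes. Their planar estimate for the eigenfunctions has the same loss.

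For Neumann holes, simple eigenvalues are treated in \cite{FLO1}. Multiple ones are expanded up to $o(\e^N)$ in \cite{FLO2}, where planar holes are again discs; this precision does not resolve the branches that move more slowly than $\e^N$. An abstract first order theory allowing multiplicities is developed in \cite{BORS}. For Dirichlet holes in the plane, Abatangelo, L\'ena and Musolino \cite{ALM,ALMc} found all branches by splitting the eigenspace according to the order of vanishing at $x_0$. Their corrigendum \cite{ALMc} shows that different orders interact, through a Gram--Schmidt procedure. We use both ideas. See \cite{AGL} for related results, and \cite{MNP,AKL} for expansions with Dirichlet or Neumann holes by asymptotic methods and layer potentials. Analytic dependence on the size of the hole was proved by Lanza de Cristoforis for simple Neumann eigenvalues \cite{L1} and for symmetric functions of Steklov eigenvalues \cite{L2}. As for Robin coefficients depending on $\e$, round holes with $\beta_\e=c\,\e^{p}$, $c>0$, are treated in \cite{O,OR,R}, matched expansions for $\beta_\e=c/\e$ are derived in \cite{WK,WHK}, and spectral convergence in the plane for positive coefficients is studied in \cite{BS}.

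Our first result, Theorem \ref{t:main}, settles the case $\beta_\e=\alpha\neq0$. It gives a nonzero leading term for every branch, in every dimension, for every hole and every multiplicity, with relative error $O(\e)$. Theorem \ref{t:ef} gives the exact rate for the eigenfunctions in the plane. Theorems \ref{t:stab} and \ref{t:gen} deal with coefficients $\beta_\e$ of any size and sign. They also decide a question on variable coefficients raised in \cite[Remark 2.9]{FRS}. Theorem \ref{t:an} replaces asymptotic formulas by convergent series.

All these results come from an exact formula for the counting function of \eqref{Pe} in terms of a matrix whose size is the multiplicity. It combines a Schur complement argument with the use of Dirichlet-to-Neumann maps to count eigenvalues, in the spirit of Friedlander \cite{F}. Since the formula has no remainder, the large branches do not hide the small ones.

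Section \ref{s:main} contains the statements. Section \ref{s:pre} introduces the boundary operators, and Section \ref{s:var} proves the counting formula. In Section \ref{s:blow} we let $\e\to0^+$ and prove the theorems. Section \ref{s:round} makes the coefficients explicit for balls. The appendices contain a lemma on graded matrices and the analyticity of the Green function.

\section{Main results}\label{s:main}

We write $\Gamma=\partial\Sigma$, and $|\Gamma|$, $|\Sigma|$ for surface measure and volume. Fix an eigenvalue $\la_n^0=\dots=\la_{n+m-1}^0$ of multiplicity exactly $m$. Let $E$ be its eigenspace, with the scalar product of $L^2(\Omega)$. Eigenvalues of quadratic forms on subspaces of $E$ always refer to this product and are counted with multiplicity.

For $u\in E$, let $P_k^u(y)=\sum_{|\gamma|=k}D^\gamma u(x_0)y^\gamma/\gamma!$. Set
\[
E_k=\{u\in E: P_j^u=0\text{ for all }j<k\},\qquad F_k=E_k\cap E_{k+1}^\perp\qquad(k\ge0).
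\]
Eigenfunctions are analytic, so $E=\bigoplus_{k\geq 0}F_k$. For $u\in E_k$ the polynomial $P_k^u$ is harmonic. Let $u\mapsto u^\sharp$ be the linear map on $E$ which equals $u\mapsto P_k^u$ on each $F_k$; it is injective. Put
\[
\rho=\sum_{i=1}^m u_i(x_0)^2,
\]
where $u_1,\dots,u_m$ is any orthonormal basis of $E$. Then $\dim F_0=1$ if $\rho>0$, and $F_0=\{0\}$ otherwise.

A function $W$ on $\R^N\setminus\overline\Sigma$ has \emph{finite energy} if it is $H^1$ on bounded subsets, $\nabla W\in L^2$, and, when $N\ge3$, $W\in L^{2N/(N-2)}$. On $\Gamma$ the normal $\nu$ points into $\Sigma$. For a harmonic polynomial $P$, let $W_P$ be the finite energy harmonic function with $\partial_\nu W_P=\partial_\nu P$ on $\Gamma$. If $N=2$, it exists because $\int_\Gamma\partial_\nu P\ds=0$, and it is unique up to a constant. Define
\[
\mc T(P)=\int_{\R^N\setminus\Sigma}|\nabla W_P|^2\dx,\qquad
\mc C(P)=\mc T(P)+\int_\Sigma|\nabla P|^2\dx .
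\]
Since $\mc C(P)>0$ for nonconstant $P$, the quadratic forms
\begin{equation}\label{Ck}
\mc C_k(u)=\min\big\{\mc C(u^\sharp+v^\sharp): v\in F_1\oplus\dots\oplus F_{k-1}\big\},\qquad u\in F_k,\quad k\ge1,
\end{equation}
are positive definite.

\begin{theorem}\label{t:main}
Let $N\ge2$ and $\beta_\e=\alpha\ne0$. As $\e\to0^+$, the $m$ numbers $\la^\e_{n+i-1}-\la_n^0$, $1\le i\le m$, are the following, up to their order.
\begin{enumerate}[\rm(i)]
\item If $\rho>0$, one of them equals
\[
\alpha|\Gamma|\rho\,\e^{N-1}\big(1+O(\e)\big)\quad\text{if }N\ge3,\qquad
\frac{\alpha|\Gamma|\rho\,\e}{1+\frac{\alpha|\Gamma|}{2\pi}\e|\log\e|}\big(1+O(\e)\big)\quad\text{if }N=2.
\]
\item For each $k\ge1$ and each eigenvalue $\mu>0$ of $\mc C_k$, one of them equals
\[
-\mu\,\e^{N+2k-2}\big(1+O(\e)\big).
\]
\end{enumerate}
\end{theorem}

In particular, let $m=1$ and let the normalized eigenfunction $u$ vanish to order $k\ge1$ at $x_0$. Then
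\[
\la_n^\e-\la_n^0=-\mc C(P_k^u)\,\e^{N+2k-2}+O(\e^{N+2k-1})\qquad\text{for all }N\ge2 .
\]
This sharpens \cite[Theorem 2.3]{FRS} and extends it to the plane. The next theorem turns the planar bound of \cite[Theorem 2.6]{FRS} into an asymptotic equality.

\begin{theorem}\label{t:ef}
Let $N=2$, $\beta_\e=\alpha\ne0$ and $m=1$. Let $u$ and $u^\e$ be $L^2$-normalized eigenfunctions for $\la_n^0$ and $\la_n^\e$ with $\int_{\Omega_\e}uu^\e\dx\ge0$, and let $k$ be the vanishing order of $u$ at $x_0$. Then
\[
\|u^\e-u\|^2_{H^1(\Omega_\e)}=\big(1+o(1)\big)\cdot
\begin{cases}
\frac1{2\pi}\alpha^2|\Gamma|^2u(x_0)^2\,\e^2|\log\e|&\text{if }k=0,\\[2pt]
\mc T(P_k^u)\,\e^{2k}&\text{if }k\ge1.
\end{cases}
\]
\end{theorem}

We now let $\beta_\e$ vary. Let $0\le\sigma_1\le\sigma_2\le\dots\to\infty$ be the exterior Steklov eigenvalues of $\Sigma$. These are the numbers $\sigma$ such that $\partial_\nu W=\sigma W$ on $\Gamma$ for some finite energy harmonic $W\ne0$. One has $\sigma_1=0$ exactly when $N=2$. Set
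\[
\ka_\e(y)=\e\beta_\e(x_0+\e y),\qquad b_\e=\int_\Gamma\ka_\e\ds,\qquad
\theta_\e=\begin{cases}\frac1{2\pi}b_\e|\log\e|&\text{if }N=2,\\0&\text{if }N\ge3.\end{cases}
\]
We consider three regimes and attach an integer $s$ to each. The limit $\e\to0^+$ may be taken along a sequence.
\begin{itemize}
\item[(N)] $\|\ka_\e\|_\infty=O(\e^2)$ and $\e^{-2}b_\e\to b\in\R$. Here $s=0$.
\item[(R)] $\|\ka_\e\|_\infty\to0$, $\|\ka_\e\|_\infty=O(|b_\e|)$ and $\e^{-2}|b_\e|\to\infty$. Moreover, either $\liminf\theta_\e>-1$, and then $s=0$, or $\limsup\theta_\e<-1$, and then $s=1$.
\item[(S)] $\ka_\e\in(-\infty,+\infty]$ is constant on $\Gamma$ and $\ka_\e\to\ka\in(-\infty,+\infty]\setminus\{0,-\sigma_1,-\sigma_2,\dots\}$. Here $s=\#\{j:\sigma_j<-\ka\}$.
\end{itemize}
The Neumann condition belongs to (N), a fixed nonzero parameter to (R), and the Dirichlet condition to (S). Any sequence of constants $\ka_\e$ has a subsequence which either lies in one of these regimes or is \emph{resonant}, by which we mean that
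\begin{equation}\label{res}
\ka_\e\to-\sigma_j\ne0,\qquad\text{or}\qquad\ka_\e\to-\infty,\qquad\text{or}\qquad N=2\text{ and }\theta_\e\to-1 .
\end{equation}

\begin{theorem}\label{t:stab}
In each of the regimes {\rm(N)}, {\rm(R)}, {\rm(S)}, we have $\la_j^\e\to-\infty$ for $j\le s$ and $\la^\e_{j+s}\to\la_j^0$ for all $j\ge1$.

Conversely, fix one of the limits in \eqref{res} and any $\la\in\R\setminus\{\la_j^0\}_j$. Then there are constants $\ka_\e$ with that limiting behavior such that $\la$ is an eigenvalue of \eqref{Pe} for all small $\e$.
\end{theorem}

To describe the variations
\[
\delta_i^\e=\la^\e_{n+s+i-1}-\la_n^0,\qquad 1\le i\le m,
\]
we need two definitions. First, for $\ka\in\R\setminus\{-\sigma_j\}_j$ and a harmonic polynomial $P$, let $W$ be the finite energy harmonic function with $\partial_\nu W+\ka W=\partial_\nu P+\ka P$ on $\Gamma$, and put
\[
\mc P_\ka(P)=\ka\int_\Gamma P^2\ds-\int_\Sigma|\nabla P|^2\dx-\int_\Gamma(\partial_\nu P+\ka P)W\ds .
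\]
For $\ka=+\infty$, take $W=P$ on $\Gamma$ and put $\mc P_\infty(P)=\int_\Sigma|\nabla P|^2\dx+\int_{\R^N\setminus\Sigma}|\nabla W|^2\dx$.

Second, let $\q$ be a quadratic form on an orthogonal sum $\bigoplus_kG_k\subset E$, and write $G_{<k}=\bigoplus_{j<k}G_j$. We call $\q$ \emph{regular} if it is nondegenerate on $G_{<k}$ whenever $G_k\neq\{0\}$. In that case, for $u\in G_k$ there is a unique $v\in G_{<k}$ such that $u+v$ is $\q$-orthogonal to $G_{<k}$, and we set $\q_k(u)=\q(u+v)$. By the \emph{branches of $\q$} we mean quantities
\[
\e^{N+2k-2}\big(\mu+o(1)\big),
\]
one for each $k$ and each eigenvalue $\mu$ of $\q_k$.

\begin{theorem}\label{t:gen}
Provided that the form $\q$ below is regular, the variations $\delta_1^\e,\dots,\delta_m^\e$ are the following, up to their order.
\begin{enumerate}[\rm(i)]
\item In regime {\rm(N)}: the branches of $\q(u)=(b+\la_n^0|\Sigma|)u(x_0)^2-\mc C(u^\flat)$. Here $G_1=F_0\oplus F_1$, $G_k=F_k$ for $k\ge2$, and $u\mapsto u^\flat$ is linear and equals $u\mapsto P_k^u$ on $G_k$.
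\item In regime {\rm(R)}: the branches of $\q(u)=-\mc C(u^\sharp)$ with $G_k=F_k$, $k\ge1$, and, if $\rho>0$, the quantity
$\rho\,\e^{N-2}b_\e(1+\theta_\e)^{-1}(1+o(1))$.
\item In regime {\rm(S)} with $N\ge3$: the branches of $\q(u)=\mc P_\ka(u^\sharp)$ with $G_k=F_k$, $k\ge0$.
\item In regime {\rm(S)} with $N=2$: the branches of $\q(u)=\mc P_\ka(u^\sharp)$ with $G_k=F_k$, $k\ge1$, and, if $\rho>0$, the quantity $2\pi\rho\,|\log\e|^{-1}(1+o(1))$.
\end{enumerate}
The form $\q$ is always regular if $m=1$, in regime {\rm(R)}, and in regime {\rm(S)} with $\ka=+\infty$ or $-\sigma_1<\ka<0$. In regime {\rm(N)} it is regular for all but finitely many $b$. In regime {\rm(S)} it is regular for all but finitely many $\ka$ in each component of $\R\setminus\{-\sigma_j\}_j$.
\end{theorem}

At the exceptional values we do not have a formula for all the leading coefficients. The next result applies to these values as well. Put
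\[
\eta_\e=0\ \text{ for odd }N,\qquad \eta_\e=\e\log\e\ \text{ for }N=2,\qquad\eta_\e=\e^{N-2}\log\e\ \text{ for even }N\ge4 .
\]

\begin{theorem}\label{t:an}
Let $\ka_\e$ be constant on $\Gamma$. Assume either that $\ka_\e\equiv+\infty$, or that $\e\mapsto\ka_\e$ is real analytic at $0$ and $-\ka_0$ is not a positive Steklov eigenvalue $\sigma_j$. This includes $\beta_\e=\alpha$ for every $\alpha\in\R$. For small $\e>0$ the following hold.
\begin{enumerate}[\rm(i)]
\item If $N$ is odd, each $\delta_i^\e$ is a convergent power series in $\e$.
\item If $N$ is even, the elementary symmetric functions of $\delta^\e_1,\dots,\delta^\e_m$ are convergent power series in $(\e,\eta_\e)$, or in $(\e,\eta_\e,1/\log\e)$ when $N=2$ and $\ka_0\ne0$. Each $\delta_i^\e$ either vanishes identically or equals $c\,\e^p|\log\e|^q(1+o(1))$ with $c\ne0$ and $p,q\in\mathbb Q$.
\end{enumerate}
\end{theorem}

\begin{remark}
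The proofs are unchanged if $\alpha\in L^\infty(\partial\Omega)$. Suppose that $0\notin\Gamma$ and that the coefficient on the hole is the restriction of a function equal to $\alpha_0|x-x_0|^p(1+o(1))$ near $x_0$, with $\alpha_0\ne0$ and $p>-1$. For $m=1$ and $\rho>0$, the leading term $\alpha_0\rho|\Gamma|\e^{N-1+p}$ is predicted in \cite[Remark 2.9]{FRS}. If $p<1$, we are in regime (R), and Theorem \ref{t:gen} gives
\[
\la_n^\e-\la_n^0=\alpha_0\rho\Big(\int_\Gamma|y|^p\ds\Big)\e^{N-1+p}\big(1+o(1)\big).
\]
So the predicted order is correct, but the perimeter must be weighted. If $p\ge1$, we are in regime (N), and the term of order $\e^N$ in Theorem \ref{t:gen}(i) takes over.
\end{remark}

\section{Preliminaries}\label{s:pre}

From now on $x_0=0$.

\subsection{Functional setting}
Let $X=H^{1/2}(\Gamma)$ and $X'=H^{-1/2}(\Gamma)$, with duality $\ip\cdot\cdot$. The symbol $1$ also denotes the constant function, and $y\otimes y$ is the operator $f\mapsto\ip yf y$. The index $\ind$ of a symmetric form or operator is the largest dimension of a subspace on which it is negative definite. It is additive on orthogonal sums and locally constant on invertible symmetric operators. An operator $T$ is \emph{coercive} if $\ip{Tf}f\ge c\|f\|^2$ for some $c>0$.

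For $|z|$ below the first Dirichlet eigenvalue of $\Sigma$, let $H_zf\in H^1(\Sigma)$ solve $-\Delta v=zv$ with trace $f$. The symmetric operator $\Lambda(z):X\to X'$ given by
\[
\ip{\Lambda(z)f}g=\int_\Sigma(\nabla H_zf\cdot\nabla g-z\,gH_zf)\dx,\qquad g\in H^1(\Sigma),
\]
is analytic in $z$. We write $\Lambda=\Lambda(0)$, so that $\Lambda P=-\partial_\nu P$ for harmonic polynomials. Taking $g=1$ we get
\begin{equation}\label{L1}
\Lambda(z)1=O(|z|),\qquad\ip{\Lambda(z)1}1=-z|\Sigma|+O(z^2).
\end{equation}
Let $\Le:X\to X'$ be the exterior Dirichlet-to-Neumann map: $\ip{\Le f}f$ is the Dirichlet integral of the finite energy harmonic extension of $f$. Its eigenvalues in $L^2(\Gamma)$ are the $\sigma_j$. It is coercive if $N\ge3$. If $N=2$, then $\Le1=0$ and $\Le$ is coercive modulo constants, because the exterior is connected.

The series of the Bessel functions provide a fundamental solution of $-\Delta-z$ of the form
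\begin{equation}\label{Phi}
\Phi_z(x)=|x|^{2-N}\psi_1(z|x|^2)+z^{(N-2)/2}\psi_2(z|x|^2)\log|x| .
\end{equation}
Here $\psi_1,\psi_2$ are entire with real coefficients, $\psi_2=0$ for odd $N$, and $\Phi_0$ is the usual Newtonian kernel, equal to $-\frac1{2\pi}\log|x|$ if $N=2$. Let $V_z:X'\to X$ be the single layer operator with kernel $\Phi_z(x-y)$.

We use the following classical facts \cite[Chapters 6 and 8]{McL}. If $N\ge3$, then $V_0$ is coercive and $(\Lambda+\Le)V_0=I$. If $N=2$, then $V_0+c_0\,1\otimes1$ is coercive for large $c_0$, and $(\Lambda+\Le)V_0\varphi=\varphi$ whenever $\ip\varphi1=0$. Fix such a $c_0$, with $c_0=0$ if $N\ge3$, and put
\[
S_0=V_0+c_0\,1\otimes1,\qquad Z_0=S_0^{-1},\qquad B_0=Z_0-\Lambda,\qquad Y=\Lambda+\Le .
\]

\begin{lemma}\label{l:B0}
We have $Y=Z_0$ if $N\ge3$, and $Y=Z_0-Z_01\otimes Z_01/\ip{Z_01}1$ if $N=2$. In both cases $B_0$ is coercive, and $\ip{\Lambda P}{B_0^{-1}\Lambda P}=\mc T(P)$ for harmonic polynomials $P$.
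\end{lemma}

\begin{proof}
For $N\ge3$ we have $B_0=\Le$, and the claims follow. Let $N=2$ and $e=Z_01$. Given $f\in X$, the density $\varphi=Z_0f-e\ip ef/\ip e1$ satisfies $\ip\varphi1=0$, and $V_0\varphi-f$ is constant. Hence $Yf=\varphi$. It follows that $B_0=\Le+e\otimes e/\ip e1$, which is coercive since $\ip e1>0$. If $B_0g=\Lambda P$, pairing with $1$ gives $\ip eg=0$. Thus $\Le g=-\partial_\nu P$ and $\ip{\Lambda P}g=\ip{\Le g}g=\mc T(P)$.
\end{proof}

\subsection{The reduced Green operator}
Let $\la_*\in\R$, and let $J=[\la_*-r,\la_*+r]$ contain no eigenvalue of \eqref{P0} other than, possibly, $\la_*$. Let $E$ be the eigenspace of $\la_*$ and $u_1,\dots,u_m$ an orthonormal basis of it. We allow $m=0$, and we define $n$ by $n-1=\#\{j:\la_j^0<\la_*\}$. For $\la\in J$ and $u\in H^1(\Omega)$ set
\[
a_\la(u)=\int_\Omega(|\nabla u|^2-\la u^2)\dx+\int_{\partial\Omega}\alpha u^2\ds .
\]
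Let $E^\perp\subset H^1(\Omega)$ be the $L^2$-orthogonal complement of $E$. On $E^\perp$ the form $a_\la$ is invertible and has index $n-1$. For $\psi\in H^1(\Omega)'$, let $\mc G_\la\psi\in E^\perp$ solve $a_\la(\mc G_\la\psi,v)=\psi(v)$ for all $v\in E^\perp$. With $\gamma_\e u=u(\e\,\cdot)|_\Gamma$, define
\[
S=\e^{N-2}\gamma_\e\mc G_\la\gamma_\e^*:X'\to X .
\]
All estimates below are uniform in $\la\in J$.

\begin{lemma}\label{l:S}
We have $S=\wt S+\ell\,1\otimes1$. Here $\ell=0$ if $N\ge3$, while $\ell=\frac1{2\pi}|\log\e|+\ell_0(\la)$ with $\ell_0$ analytic if $N=2$. Moreover $\wt S=S_0+O(\e)$, and $\wt S=\mc S(\e,\eta_\e,\la)$, where $\mc S$ is a real analytic family of symmetric operators near $\{(0,0)\}\times J$ with $\mc S(0,0,\la)=S_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:green}, $V_z$ is analytic in $z$, and near the origin $\mc G_\la$ has kernel $\Phi_\la(x-y)+R_\la(x,y)$, with $R$ symmetric in $(x,y)$ and analytic in $(\la,x,y)$. By \eqref{Phi}, the operator $S-V_{\e^2\la}$ has the smooth kernel
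\[
\e^{N-2}(\log\e)\,\la^{(N-2)/2}\psi_2(\e^2\la|x-y|^2)+\e^{N-2}R_\la(\e x,\e y).
\]
This proves the lemma for $N\ge3$. For $N=2$, this kernel is $\frac1{2\pi}|\log\e|+R_\la(0,0)$ plus $\e$ times an analytic function of $(\e,\eta_\e,\la,x,y)$. Take $\ell_0(\la)=R_\la(0,0)-c_0$.
\end{proof}

Thus $S$ and $\wt S$ are coercive for small $\e$. Their inverses $Z$ and $\wt Z$ are related by
\begin{equation}\label{Z}
Z=\wt Z-\frac{\ell}{1+\ell\ip y1}\,y\otimes y,\qquad y=\wt Z1 .
\end{equation}

\section{Eigenvalue variation}\label{s:var}

For small $\e$ and $\la\in J$, consider the operators from $X$ to $X'$
\[
A=\Lambda(\e^2\la)-\ka_\e,\qquad B=Z-A .
\]
If $B$ is invertible, define
\begin{equation}\label{Q}
Q=Z-ZB^{-1}Z=-ZB^{-1}A=-A-AB^{-1}A ,
\end{equation}
where the equalities follow from $Z=A+B$. If $\ka_\e=+\infty$, we regard $B$ as invertible with $B^{-1}=0$ and $\ind B=0$, and we set $Q=Z$. Finally, let $M(\la)$ be the symmetric $m\times m$ matrix
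\[
M_{ij}(\la)=\e^{N-2}\ip{Q\gamma_\e u_i}{\gamma_\e u_j},
\]
and let $\mu_1(\la)\le\dots\le\mu_m(\la)$ be its eigenvalues.

\begin{theorem}\label{t:count}
Let $\e$ be small, let $\la\in J$, and let $B$ be invertible. Then
\begin{equation}\label{count}
\#\{j:\la_j^\e<\la\}=n-1+\ind B+\#\{i:\mu_i(\la)<\la-\la_*\},
\end{equation}
and the same holds with $\le$ in place of $<$ on both sides. The eigenfunctions of \eqref{Pe} with eigenvalue $\la$ are the restrictions to $\Omega_\e$ of
\begin{equation}\label{U}
U=u-\e^{N-2}\mc G_\la\gamma_\e^*Q\gamma_\e u,\qquad u=\sum_ic_iu_i,\qquad M(\la)c=(\la-\la_*)c .
\end{equation}
These functions also satisfy $-\Delta U=\la U$ in $\Sigma_\e$.
\end{theorem}

\begin{proof}
Assume first that $\ka_\e$ is finite. We compute in two ways the index and the kernel of the form
\[
\mc F(U)=a_\la(U)-\e^{N-2}\ip{Ah}h,\qquad U\in H^1(\Omega),\quad h=\gamma_\e U.
\]
In $\Sigma_\e$ write $U=(H_{\e^2\la}h)(\cdot/\e)+v$. The map $U\mapsto(U|_{\Omega_\e},v)$ is an isomorphism onto $H^1(\Omega_\e)\times H_0^1(\Sigma_\e)$, and
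\[
\mc F(U)=\bigg[\int_{\Omega_\e}(|\nabla U|^2-\la U^2)\dx+\int_{\partial\Omega}\alpha U^2\ds+\int_{\partial\Sigma_\e}\beta_\e U^2\ds\bigg]+\int_{\Sigma_\e}(|\nabla v|^2-\la v^2)\dx .
\]
The last term is coercive for small $\e$. Hence $\ind\mc F=\#\{j:\la_j^\e<\la\}$, and $\ker\mc F$ consists of the solutions of \eqref{Pe}, extended with $v=0$.

For the second computation, put $\mc Wg=\e^{N-2}\mc G_\la\gamma_\e^*Zg$ for $g\in X$. Then
\[
\gamma_\e\mc Wg=g,\qquad a_\la(\mc Wg,w)=\e^{N-2}\ip{Zg}{\gamma_\e w}\quad\text{for }w\in E^\perp .
\]
So $E^\perp$ is the $a_\la$-orthogonal direct sum of $\mc WX$ and $K=E^\perp\cap\ker\gamma_\e$. Since $Z$ is coercive, $a_\la$ is nondegenerate on $K$, with index $n-1$. Every $U$ can be written uniquely as
\[
U=u+w+\mc W(h-f),\qquad u=\sum_ic_iu_i\in E,\quad w\in K,\quad h\in X,\quad f=\gamma_\e u .
\]
Setting $h'=h-B^{-1}Zf$ and completing the square, we obtain
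\begin{align*}
\mc F(U)&=(\la_*-\la)|c|^2+a_\la(w)+\e^{N-2}\big(\ip{Z(h-f)}{h-f}-\ip{Ah}h\big)\\
&=a_\la(w)+\e^{N-2}\ip{Bh'}{h'}+\big(M(\la)c-(\la-\la_*)c\big)\cdot c .
\end{align*}
The variables $w,h',c$ are independent, and \eqref{count} follows. The kernel is given by $w=0$, $h'=0$ and $M(\la)c=(\la-\la_*)c$. This proves the formula with $\le$. It also proves \eqref{U}, because $h'=0$ means $Z(h-f)=-Qf$.

If $\ka_\e=+\infty$, the same computations apply to $a_\la$ on the subspace $\{h=0\}$.
\end{proof}

\section{Blow-up analysis}\label{s:blow}

\subsection{The limit of $Q$}
Define
\[
Q_0=-\Lambda-\Lambda B_0^{-1}\Lambda,\qquad Q_\ka=Y-Y(\Le+\ka)^{-1}Y\quad(\ka\ne0,-\sigma_j),\qquad Q_\infty=Y .
\]
Lemma \ref{l:B0} gives $\ip{Q_0P}P=-\mc C(P)$. As in \eqref{Q}, for finite $\ka$ we have
\begin{equation}\label{Qk}
Q_\ka=-(\Lambda-\ka)-(\Lambda-\ka)(\Le+\ka)^{-1}(\Lambda-\ka).
\end{equation}
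Hence $\ip{Q_\ka P}P=\mc P_\ka(P)$, and this also holds for $\ka=+\infty$.

\begin{proposition}\label{p:Q}
In each regime, for small $\e$ and all $\la\in J$, the operator $B$ is invertible, $\ind B=s$, and $Q=O(1)$. With $\tau=\ip{Q1}1$, the following hold uniformly in $\la\in J$.
\begin{enumerate}[\rm(i)]
\item In {\rm(N)} and {\rm(R)}, $Q=Q_0+O(\e+\|\ka_\e\|_\infty)$.
\item In {\rm(N)}, $Q1=O(\e^2)$ and $\tau=\e^2(b+\la|\Sigma|+o(1))$.
\item In {\rm(R)}, $Q1=O(|\tau|)$ and $\tau=b_\e(1+\theta_\e)^{-1}(1+o(1))$. If $\beta_\e=\alpha$, the term $o(1)$ is $O(\e)$.
\item In {\rm(S)}, $\ip{Qf}g\to\ip{Q_\ka f}g$ for all $f,g\in X$. If also $N=2$, then $Q1=O(\tau)$ and $\tau=2\pi|\log\e|^{-1}(1+o(1))$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Regimes {\rm(N)} and {\rm(R)}.} Let $\omega=\|\ka_\e\|_\infty+\e^2$, so that $A=\Lambda+O(\omega)$. Define $\wt B$ and $\wt Q$ like $B$ and $Q$, with $\wt Z$ in place of $Z$. Then $\wt B=B_0+O(\e+\omega)$ is coercive. From $\wt Q=-A-A\wt B^{-1}A$ and \eqref{L1} we get
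\begin{equation}\label{Qt}
\wt Q=Q_0+O(\e+\omega),\qquad\wt Q1=O(\omega),\qquad\wt\tau:=\ip{\wt Q1}1=b_\e+\e^2\la|\Sigma|+O(\omega^2).
\end{equation}
If $N\ge3$, then $B=\wt B$ and $Q=\wt Q$, and we are done.

Let $N=2$. By \eqref{Z}, $B$ is a rank one perturbation of the coercive operator $\wt B$. It is therefore invertible with index $0$ or $1$ according as the number
\[
1-\frac{\ell\ip y{\wt B^{-1}y}}{1+\ell\ip y1}=\frac{1+\ell\wt\tau}{1+\ell\ip y1}
\]
is positive or negative. Here we used $\wt\tau=\ip y1-\ip y{\wt B^{-1}y}$. In (N) we have $\ell\omega\to0$. In (R) we have $\wt\tau=b_\e(1+o(1))$ and $|\theta_\e|=O(|1+\theta_\e|)$, so $1+\ell\wt\tau=(1+\theta_\e)(1+o(1))$. Both errors are $O(\e)$ if $\beta_\e=\alpha$. Thus $B$ is invertible and $\ind B=s$, and in both regimes $\ell\omega=O(|1+\ell\wt\tau|)$.

By \eqref{Q}, $\varphi=Qf$ solves $(I-AS)\varphi=-Af$, that is, $\wt B\wt S\varphi=-A(f-\ell\ip\varphi11)$. Hence $\varphi=\wt Q(f-\ell\ip\varphi11)$. Pairing with $1$ determines $\ip\varphi1$, and we find
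\begin{equation}\label{rank}
Q=\wt Q-\frac{\ell}{1+\ell\wt\tau}\,\wt Q1\otimes\wt Q1,\qquad Q1=\frac{\wt Q1}{1+\ell\wt\tau},\qquad\tau=\frac{\wt\tau}{1+\ell\wt\tau}.
\end{equation}
In particular $Q-\wt Q=O(\omega)$. Now (i)--(iii) follow from \eqref{Qt}, since $\omega=O(|\wt\tau|)$ in (R).

\emph{Regime {\rm(S)}.} By Lemmas \ref{l:B0} and \ref{l:S} and by \eqref{Z}, $Z\to Y$ in norm. If $\ka$ is finite, $B$ converges in norm to $\Le+\ka$, which is invertible with index $s$. Hence $Q\to Q_\ka$.

If $\ka=+\infty$, we need only consider those $\e$ for which $\ka_\e$ is finite. Then $B=\Le+\ka_\e+o(1)$, so
\[
\ip{Bh}h\ge c\|h\|_X^2+(\ka_\e-1)\|h\|^2_{L^2(\Gamma)}.
\]
Thus $\ind B=0$ and $B^{-1}=O(1)$. For $\varphi\in X'$ and any choice of $\la=\la(\e)\in J$, the functions $B^{-1}\varphi$ are bounded in $X$ and tend to $0$ in $L^2(\Gamma)$, hence weakly in $X$. This gives $\ip{Qf}g\to\ip{Yf}g$.

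Finally, for $N=2$, \eqref{Z} gives $Z1=O(\ell^{-1})$ and $\ip{Z1}1=\ell^{-1}+O(\ell^{-2})$. Since $Q=Z-ZB^{-1}Z$, the same two estimates hold for $Q$.
\end{proof}

\subsection{Eigenvalues}

\begin{proof}[Proof of Theorem \ref{t:stab}]
We have $M(\la)\to0$ uniformly on $J$. For $N\ge3$ this follows from $Q=O(1)$. For $N=2$ we also use $\gamma_\e u_i=u_i(0)+O(\e)$ and $\tau\to0$. Apply Theorem \ref{t:count} at the endpoints of $J$. For small $\e$, exactly $n-1+s$ eigenvalues of \eqref{Pe} lie to the left of $J$, and exactly $m$ lie in $J$. Since $\la_*\in\R$ is arbitrary and $r$ can be taken arbitrarily small, the first assertion follows.

For the converse, let $\sigma_j>0$ and let $d>0$ be small. The choices $\ka_\e=-\sigma_j\pm d$ belong to (S) and have different $s$. So for small $\e$ they give different numbers of eigenvalues below $\la$. For fixed $\e$, every eigenvalue of \eqref{Pe} is continuous in the constant $\ka_\e\in\R$. Hence $\la$ is an eigenvalue for some $\ka_\e$ with $|\ka_\e+\sigma_j|\le d$. Now let $d=d(\e)\to0$ slowly enough. Letting $j=j(\e)\to\infty$ slowly enough gives $\ka_\e\to-\infty$. For the last case in \eqref{res}, use the constants $\ka_\e$ with $\theta_\e=-1\pm d$, which belong to (R) with $s=0$ and $s=1$.
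\end{proof}

From now on $\la_*=\la_n^0$. At $\la=\la^\e_{n+s+i-1}$, the two versions of \eqref{count} give $\mu_i(\la)\ge\la-\la_*$ and $\mu_i(\la)\le\la-\la_*$. Therefore
\begin{equation}\label{fix}
\delta_i^\e=\mu_i(\la_n^0+\delta_i^\e),\qquad 1\le i\le m .
\end{equation}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:gen}]
By \eqref{fix}, it suffices to expand the ordered eigenvalues of $M(\la)$ for an arbitrary $\la=\la(\e)\to\la_n^0$, with an ordering of the branches that does not depend on this choice. Take the basis so that $u_i\in F_{k_i}$ with $k_1\le\dots\le k_m$. Then
\begin{equation}\label{fi}
f_i:=\gamma_\e u_i=\e^{k_i}\big(u_i^\sharp+O(\e)\big)\quad\text{in }X.
\end{equation}

In case (iii) of Theorem \ref{t:gen}, Proposition \ref{p:Q} gives
\begin{equation}\label{graded}
\ip{Qf_i}{f_j}=\e^{k_i+k_j}\big(\q(u_i,u_j)+o(1)\big),
\end{equation}
and Lemma \ref{l:graded} yields the result. The same argument covers (ii) and (iv) when $\rho=0$.

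In case (i), replace $k_i$ by $\max\{k_i,1\}$ and write $f_i=u_i(0)+\e^{k_i}(u_i^\flat+O(\e))$. Note that $u_i(0)\neq0$ forces $k_i=1$. Proposition \ref{p:Q}(i),(ii) gives \eqref{graded} again, and Lemma \ref{l:graded} applies.

It remains to treat (ii) and (iv) with $\rho>0$. Then $u_1(0)^2=\rho$, and \eqref{graded} holds for $i,j\ge2$. By Proposition \ref{p:Q}, the quantity $\zeta=|\tau|+\e^2/|\tau|\ge2\e$ tends to $0$, and
\[
\ip{Qf_1}{f_1}=\rho\tau\big(1+O(\zeta)\big),\qquad\ip{Qf_1}{f_j}=O\big((|\tau|+\e)\e^{k_j}\big)\quad(j\ge2).
\]
Clear the first row and column of $(\ip{Qf_i}{f_j})$ by symmetric Gaussian elimination. Since $k_j\ge1$, the multipliers are $O(\zeta)$. The entries with $i,j\ge2$ change by
\[
O\big((|\tau|+\e)^2|\tau|^{-1}\e^{k_i+k_j}\big)=O(\zeta\e^{k_i+k_j}),
\]
so they still satisfy \eqref{graded}. By \eqref{ostr}, the elimination changes each ordered eigenvalue by a factor $1+O(\zeta)$. Thus $M(\la)$ has one eigenvalue $\e^{N-2}\rho\tau(1+O(\zeta))$, and Lemma \ref{l:graded} gives the others. The former is the largest or the smallest according to the sign of $\tau$, which does not depend on $\la$. This proves (i)--(iv).

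If $\beta_\e=\alpha\ne0$, we are in (R) with $b_\e=\alpha|\Gamma|\e$ and $s=0$. Then $\zeta=O(\e)$, and the error in \eqref{graded} is $O(\e)$ by Proposition \ref{p:Q}(i). Since $\q$ is negative definite, it is regular and $\q_k=-\mc C_k$. Theorem \ref{t:main} follows.

We now check the other assertions on regularity. For $m=1$ the condition is empty. For $\ka=+\infty$ the form is positive definite, and for $-\sigma_1<\ka<0$ it is negative definite by \eqref{Qk}. In (N), $\q$ is negative definite on $E_1$. So either $\rho=0$ and $\q$ is definite, or the determinant of $\q$ on each $G_{<k}\ne\{0\}$ is an affine function of $b$ with nonzero slope. In (S), for $0\ne u\in\bigoplus G_k$ we have $Yu^\sharp\ne0$, and so
\[
\frac{\rm d}{{\rm d}\ka}\mc P_\ka(u^\sharp)=\|(\Le+\ka)^{-1}Yu^\sharp\|^2_{L^2(\Gamma)}>0 .
\]
Hence each eigenvalue of $\q$ on $G_{<k}$ vanishes at most once in each component of $\R\setminus\{-\sigma_j\}_j$.
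\end{proof}

\begin{proof}[Proof of Theorem \ref{t:an}]
We are in (S) if $\ka_0\ne0$, in (R) if $\ka_\e$ has a simple zero at $\e=0$, and in (N) otherwise. Let $\xi$ be the list of small variables in the statement, regarded as independent. We claim that $Q$ is analytic in $(\xi,\la)$ near $(0,\la_*)$, and that $Q1=0$ at $\xi=0$ when $N=2$.

If $N\ge3$, then $Z$ is analytic by Lemma \ref{l:S}. If $N=2$ and $\ka_0\ne0$, then $1/\ell$ is analytic in $(1/\log\e,\la)$, so $Z$ is analytic by \eqref{Z}. In both cases $Z=Y$ at $\xi=0$. There $B=\Le+\ka_0$ is invertible, unless $\ka_\e\equiv+\infty$, in which case $Q=Z$. The claim follows in these cases. If $N=2$ and $\ka_0=0$, then $\wt Q$ is analytic, and $A1$, $\wt Q1$ and $\wt\tau$ are divisible by $\e$. Since $\e\ell=-\eta_\e/(2\pi)+\e\ell_0(\la)$, the claim follows from \eqref{rank}.

The maps $\e\mapsto\gamma_\e u_i\in X$ are analytic, and their values at $\e=0$ are constants. Hence $M(\la_*+t)=\mc M(\xi,t)$, where $\mc M$ is analytic, real symmetric for real arguments, and $\mc M(0,t)=0$. By the Weierstrass preparation theorem, near the origin $\det(tI-\mc M(\xi,t))$ is a nonvanishing function times a monic polynomial $p_\xi(t)$ of degree $m$ with analytic coefficients.

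Suppose that $t_1,\dots,t_m$ are small and that each $t_i$ is the $i$-th eigenvalue of $\mc M(\xi,t_i)$. If $d$ of the $t_i$ coincide, the matrix $tI-\mc M$ has a kernel of dimension at least $d$ there, so its determinant vanishes to order at least $d$. Therefore $p_\xi(t)=\prod_i(t-t_i)$. By \eqref{fix} this applies to $t_i=\delta_i^\e$, which proves the first part of (ii).

Let $N$ be odd, so that $\xi=\e$. For small real $\e$ of either sign, such $t_i$ exist by the intermediate value theorem. Thus $p_\e$ has only real roots. By Rellich's theorem \cite[Theorem 5.1]{AKLM}, the roots of a monic polynomial with only real roots, whose coefficients are analytic in one real variable, can be chosen analytic. Finitely many analytic functions have a fixed order on a small interval $(0,\e_0)$. This proves (i).

For the last part of (ii), group the terms of a coefficient of $p_\xi$ by powers of $\e$. The factor of $\e^a$ is meromorphic at $0$ in the variable $1/\log\e$, and the higher terms sum to $O((\e|\log\e|)^{a+1})$. So each coefficient is either identically zero or asymptotic to $c\,\e^a|\log\e|^{a'}$, with $c\neq0$ and $a,a'\in\mathbb Z$. Remove the identically zero roots and form the Newton polygon for the totally ordered scale $\e^p|\log\e|^q$, $p,q\in\mathbb Q$. An edge of horizontal length $d$ gives a scale $\varrho$ such that $x\mapsto p_\xi(\varrho x)$, suitably normalized, converges to a polynomial with exactly $d$ nonzero roots. Hurwitz's theorem then gives $d$ roots asymptotic to nonzero multiples of $\varrho$. The edges account for all the remaining roots.
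\end{proof}

\subsection{Eigenfunctions in the plane}

\begin{proof}[Proof of Theorem \ref{t:ef}]
Let $\la=\la_n^\e$, $f=\gamma_\e u$, $\varphi=Qf$ and $w=-\mc G_\la\gamma_\e^*\varphi$. By \eqref{U}, $u^\e$ is a multiple of $U=u+w$. Put $t_\e=\e^2|\log\e|$ if $k=0$, and $t_\e=\e^{2k}$ otherwise. Proposition \ref{p:Q} and \eqref{fi} give
\begin{equation}\label{phi}
\begin{aligned}
&\varphi=O(\e),&&\ip\varphi1=\alpha|\Gamma|u(0)\e\,(1+o(1))&&\text{if }k=0,\\
&\varphi=\e^k\big(Q_0P_k^u+O(\e)\big),\quad&&\ip\varphi1=O(\e^{k+1})&&\text{if }k\ge1.
\end{aligned}
\end{equation}

Let $\|\psi\|_{L^2(\Omega)}\le1$ and $v=\mc G_\la\psi$. Near $0$, the function $v$ is bounded in $H^2$, hence in $W^{1,4}$ and in $C^{0,1/2}$. So $\|\gamma_\e v-v(0)\|_X=O(\e^{1/2})$. Since $\int_\Omega w\psi\dx=-\ip\varphi{\gamma_\e v}$, we obtain
\[
\|w\|^2_{L^2(\Omega)}=O\big(\ip\varphi1^2+\e\|\varphi\|^2\big)=o(t_\e).
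\]
On the other hand, $a_\la(w)=\ip\varphi{S\varphi}=\ell\ip\varphi1^2+\ip\varphi{\wt S\varphi}=O(t_\e)$. The inequality $\|w\|^2_{L^2(\partial\Omega)}\le C\|w\|_{L^2(\Omega)}\|w\|_{H^1(\Omega)}$ now gives $\int_\Omega|\nabla w|^2\dx=a_\la(w)+o(t_\e)$.

Next, $g=\gamma_\e w=-\wt S\varphi-\ell\ip\varphi11$ is $O(\e^k)$. By the last assertion of Theorem \ref{t:count},
\[
w(\e\,\cdot)=H_{\e^2\la}(f+g)-H_{\e^2\la_*}f=H_0g+O(\e^{k+2})\quad\text{in }H^1(\Sigma).
\]
Hence $\int_{\Sigma_\e}|\nabla w|^2\dx=\ip{\Lambda\wt S\varphi}{\wt S\varphi}+o(t_\e)$, and
\[
\|w\|^2_{H^1(\Omega_\e)}=\ell\ip\varphi1^2+\ip{(\wt Z-\Lambda)\wt S\varphi}{\wt S\varphi}+o(t_\e).
\]
If $k=0$, the first term dominates and has the stated value by \eqref{phi}. If $k\ge1$, the first term is $o(t_\e)$. The second is then $\e^{2k}(\mc T(P_k^u)+o(1))$, by the identity $S_0Q_0=-B_0^{-1}\Lambda$ and Lemma \ref{l:B0}. Note that $\mc T(P_k^u)>0$, because $\Lambda P_k^u\ne0$.

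Finally, $w$ is orthogonal to $u$ in $L^2(\Omega)$, and $\|U\|^2_{L^2(\Sigma_\e)}=O(\e^{2k+2})$. So $\|U\|_{L^2(\Omega_\e)}=1+o(t_\e)$, and normalizing $U$ does not change the leading term.
\end{proof}

\section{The case of a round hole}\label{s:round}

Let $\Sigma$ be the ball of radius $r_1$ centered at $0$. On spherical harmonics of degree $k$, the operators $\Lambda$ and $\Le$ act as $k/r_1$ and $(N+k-2)/r_1$. Thus different degrees are orthogonal for $\mc C$ and $\mc P_\ka$. Let $P$ be harmonic and homogeneous of degree $k$, with $k\ge1$ if $N=2$. Then
\[
\mc P_\ka(P)=(N+2k-2)\,\frac{\ka r_1-k}{\ka r_1+N+k-2}\;r_1^{N+2k-2}\int_{\mathbb S^{N-1}}P^2\ds ,
\]
and $-\mc C(P)$ is the value of the right-hand side at $\ka=0$. The branches of order $k$ therefore change sign at $\ka=k/r_1$.

For $\beta_\e=\alpha$, $m=1$ and $N\ge3$ we recover \cite[Theorem 2.7]{FRS}. For $N=2$ we get
\[
\mc C(P_k^u)=\frac{2\pi k\,r_1^{2k}}{(k!)^2}\Big(|\partial_1^ku(x_0)|^2+|\partial_1^{k-1}\partial_2u(x_0)|^2\Big).
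\]
This agrees with \cite[Theorem 2.8]{FRS} for $k=1$. For $k\ge2$ it corrects the normalization of the derivatives in that statement.

The minimum in \eqref{Ck} already matters for a ball centered at $ae_2$ with $a\ne0$. Suppose that $F_1$ is spanned by a function $v$ with $v^\sharp=y_1$, and that $u\in F_2$ has $u^\sharp=y_1y_2$. Expanding about the center of the ball, we find
\[
\mc C_2(u)=\mc C\big(y_1(y_2-a)\big)=\mc C(u^\sharp)-a^2\,\mc C(y_1)<\mc C(u^\sharp).
\]
So the formula for simple eigenvalues cannot be applied to each eigenfunction separately.

\appendix

\section{}

Ostrowski's theorem \cite[Theorem 4.5.9]{HJ} concerns a real symmetric matrix $C$ and an invertible matrix $T$. It states that the $i$-th eigenvalue of $TCT^{\top}$ is that of $C$ times a number between the extreme eigenvalues of $TT^\top$. In particular, for ordered eigenvalues and $\zeta\to0$,
\begin{equation}\label{ostr}
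T=I+O(\zeta)\quad\Longrightarrow\quad\mu_i[TCT^\top]=\mu_i[C]\,\big(1+O(\zeta)\big).
\end{equation}
Results like the following are known; see \cite{ABG,UB} and, for definite matrices, \cite{ALMc}. We include a proof because we need the error term.

\begin{lemma}\label{l:graded}
Let $C$ be a symmetric block matrix whose blocks are indexed by a finite increasing list of integers $k$. Assume that its proper leading block principal submatrices are invertible. Let $C_k$ be the Schur complement of the leading submatrix with indices $<k$ in the one with indices $\le k$. Let $D={\rm diag}(\e^kI)$ and $0<\e\le\zeta\to0$. Then the ordered eigenvalues of any symmetric matrix $D(C+O(\zeta))D$ are
\[
\e^{2k}\big(\mu+O(\zeta)\big),\qquad\mu\text{ an eigenvalue of }C_k,
\]
listed in an order that depends only on $C$.
\end{lemma}

\begin{proof}
Block Gaussian elimination gives $C+O(\zeta)=LC'L^\top$. Here $C'={\rm diag}(C_k+O(\zeta))$, and $L$ is bounded and block lower triangular with identity diagonal blocks. Then $T=DLD^{-1}=I+O(\e)$, and the matrix in the statement equals $T(DC'D)T^\top$. Now apply \eqref{ostr}.

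All $C_k$ except possibly the last are invertible. Their negative eigenvalues come first, by increasing $k$. The eigenvalues of the last block come next, and then the remaining positive ones, by decreasing $k$.
\end{proof}

\section{}

\begin{lemma}\label{l:green}
The map $z\mapsto V_z\in\mc L(X',X)$ is entire. Near $(0,0)$ the kernel of $\mc G_\la$ is $\Phi_\la(x-y)+R_\la(x,y)$, where $R$ is symmetric in $(x,y)$ and real analytic in $(\la,x,y)$ near $J\times\{(0,0)\}$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\R^N)$ equal $1$ on a large ball. Then $(1-\Delta)(\chi\Phi_z)$ is the Dirac mass plus an entire function of $z$ with values in $L^1$. Taking Fourier transforms, we see that convolution with $\chi\Phi_z$ is entire with values in $\mc L(H^{-1}(\R^N),H^1(\R^N))$. Composing with the trace on $\Gamma$ and its adjoint gives the first claim.

The operator $\mc G_\la$ is holomorphic in $\la$ near $J$. So the Schwartz kernel $R_\la$ of $\psi\mapsto\mc G_\la\psi-\Phi_\la*\psi$ is a symmetric distribution near $0\in\R^{2N}$, holomorphic in $\la$. From $(-\Delta-\la)\mc G_\la\psi=\psi-\sum_i\psi(u_i)u_i$ and symmetry we get
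\[
(\Delta_x+\Delta_y+2\la)R_\la=2\sum_iu_i(x)u_i(y).
\]
The right-hand side is analytic. Near any point of $J\times\{(0,0)\}$, the Cauchy--Kovalevskaya theorem gives a solution that is analytic in $(\la,x,y)$. The difference $R'_\la$ between $R_\la$ and this solution solves the homogeneous equation. Let $\chi'$ be a cutoff in $\R^{2N}$ with small support, equal to $1$ near $0$. Then
\[
\chi'R'_\la=\Phi^{(2N)}_{2\la}*\big((-\Delta-2\la)(\chi'R'_\la)\big),
\]
where $\Phi^{(2N)}$ is \eqref{Phi} in dimension $2N$. The distribution in parentheses is holomorphic in $\la$ and supported in a fixed compact set not containing $0$. Away from the origin, $\Phi^{(2N)}$ is jointly analytic in the parameter and the space variable. Hence $R'$, and with it $R$, is jointly analytic.
\end{proof}

\end{document}
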